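\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vhat}{\widehat v}
\newcommand{\hhat}{\widehat h}
\newcommand{\Nhat}{\widehat N}
\newcommand{\cF}{\mathcal F}

\title{Central limit theorems for the dynamic and stochastic knapsack problem:
from a dual bound to distributional equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online selection of as many as possible of $T$ items with
independent random weights, subject to a fixed capacity. Arlotto, Kuo, and Xie
(2026) proved that the numbers of items selected by a reoptimized heuristic and
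by the optimal policy have the same normal limit. We give a short,
self-contained proof. On every sample path, both counts lie below one explicit
sum of independent random variables, and a brief induction shows that the
expected gaps are at most $\log T+O(1)$. The theorem then follows from the
classical central limit theorem. The proof uses no derivatives of value
functions and no martingale limit theory, and it requires less of the weight
distribution.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:}
Primary: 90C40, 60F05; secondary: 60C05, 68W27, 90C39.

\section{Introduction}\label{sec:intro}

In the dynamic and stochastic knapsack problem \citep{PRK1996,KP1998}, items
with random weights arrive one at a time, and each must be packed or discarded
before the next is seen. With unit rewards, the aim is to pack as many items as
possible. For example, a machine with a deadline may have to choose which of a
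stream of jobs to run.

Policies for this problem are usually judged by their means. \citet{AKX2026}
went further and found the limiting distribution of the number of selections,
both for a reoptimized heuristic and for the optimal policy. The two limits are
the same normal law. Their proof rests on a delicate estimate for the
derivative of the heuristic's value function, which feeds a variance analysis
and then a martingale central limit theorem. How much of this machinery does
the result need?

The uniform case suggests the answer. Take capacity $1$, weights
$W_1,\dots,W_T$ uniform on $[0,1]$, and $\epsilon=\sqrt{2/T}\le 1$. If the items
in a set $S$ fit into the knapsack, then
\[
|S|=\sum_{t\in S}\frac{W_t}{\epsilon}+\sum_{t\in S}\Bigl(1-\frac{W_t}{\epsilon}\Bigr)
\le \frac1\epsilon+\sum_{t=1}^T\Bigl(1-\frac{W_t}{\epsilon}\Bigr)_+ .
\]
The right-hand side does not depend on the policy. It is a constant plus a sum
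of independent bounded variables, with mean $\sqrt{2T}$ and variance
$\frac13\sqrt{2T}-\frac12$. The gap between the two sides is nonnegative, so its
$L^1$ norm is just the difference of the means. Hence any policy that selects
$\sqrt{2T}-o(T^{1/4})$ items on average inherits the normal limit of the
right-hand side.

In this paper, we turn this observation into a complete proof of the theorem of
\citet{AKX2026} for general weights. The only other substantial ingredient is a
lower bound on the heuristic's mean, which we prove from scratch with one
logarithmic inequality. Along the way, the differentiability, monotonicity, and
rate conditions in the original theorem turn out to be unnecessary.

\subsection*{Organization and notation}

Section~\ref{sec:lit} discusses earlier work, Section~\ref{sec:model} sets up
the model, and Section~\ref{sec:main} states the theorem.
Sections~\ref{sec:weights}--\ref{sec:clt} present the two lemmas and two
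propositions from which it follows. Their proofs and that of the theorem are in
Appendices~\ref{apx:weights}--\ref{apx:clt}. Section~\ref{sec:var} and
Appendix~\ref{apx:var} are a supplement on variances that the theorem does not
use. We write $(z)_+=\max\{z,0\}$ and $\|Z\|_p=(\E|Z|^p)^{1/p}$. Monotonicity is
strict only where we say so.

\section{Literature review}\label{sec:lit}

First-order asymptotics for the unit-reward problem are due to \citet{CFW1987},
\citet{BR1991}, and \citet{RT1991}. \citet{AX2020} introduced the reoptimized
heuristic and proved that its regret is logarithmic, and \citet{JZ2020} extended
this bound to several resources. Proposition~\ref{prop:regret} below is a
version of the Arlotto--Xie bound. Its proof follows the plan of those two
papers: compare the value function with the fluid benchmark by induction, and
let the first-order terms cancel. The cancellation occurs because re-solving
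preserves the expected capacity per remaining period, a property also exploited
by \citet{JK2012}. Our contribution to this step is Lemma~\ref{lem:log}, which
reduces it to a few lines.

On the distributional side, \citet{BK1999} proved that the hindsight optimum is
asymptotically normal and found the non-Gaussian limit of the fixed-threshold
policy. For uniform weights, the online problem is equivalent to the sequential
selection of a monotone subsequence. Central limit theorems for that problem
were proved by \citet{BD2004}, \citet{ANS2015}, and \citet{GS2019}, and
\citet{G2020} relates it to the hindsight problem in a Poisson model.
\citet{S2016} conjectured normal limits and variance asymptotics for other weight
distributions. The normal limit was established by \citet{AKX2026}, whose proof
is the only one we know for general weights.

The pathwise upper bound that we use is not new. It is weak Lagrangian duality,
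and it is, after rearrangement, the key relation in Steele's proof
\citeyearpar[Section~2]{S2016} of the Bruss--Robertson inequality. There it
serves to bound an expectation. It is also known that ordered variables with
close means share their limits: \citet{AKX2026} use this, through the hindsight
optimum, to pass from the heuristic to the optimal policy. We apply that
principle to the dual bound itself, and this removes the need to analyze the
fluctuations of any policy.

\section{The knapsack problem with unit rewards and the reoptimized heuristic}
\label{sec:model}

Fix a capacity $c>0$. The weights $W,W_1,W_2,\dots$ are independent and
nonnegative, with distribution $F$ and density $f$. A \emph{feasible selection}
is a random set $S\subseteq\{1,\dots,T\}$ with $\sum_{t\in S}W_t\le c$. An online
policy makes a feasible selection while deciding on item $t$ from
$W_1,\dots,W_t$ alone. The optimal dynamic programming policy $\pi^*$ maximizes
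$\E|S|$ among online policies, and $N_T^*(c)$ is the number of items it selects.

The \emph{consumption function} for $k$ remaining periods and capacity $x$ is
\[
\epsilon_k(x)=\sup\Bigl\{\epsilon\ge0: I(\epsilon)\le \frac xk\Bigr\},
\qquad\text{where}\qquad I(h)=\int_0^h wf(w)\,dw .
\]
Fix an integer $K\ge0$. In state $(k,x)$, the \emph{reoptimized heuristic}
$\widehat\pi$ accepts the current item exactly when its weight is at most
\[
\hhat_k(x)=
\begin{cases}
0 & \text{if } k\le K,\\
\min\{\epsilon_k(x),x\} & \text{if } k>K.
\end{cases}
\]
\citet{AKX2026} take $K$ to be a sufficiently large constant; here any value is
allowed. Let $\Nhat_T(c)$ be the number of items selected by $\widehat\pi$, and
let $\vhat_k(x)=\E\Nhat_k(x)$, with $\vhat_0=0$. Conditioning on the first weight
gives
\begin{equation}\label{eq:recursion}
\vhat_k(x)=F(\hhat_k(x))+\E\,\vhat_{k-1}\bigl(x-W\ind\{W\le\hhat_k(x)\}\bigr).
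\end{equation}

\section{Main result}\label{sec:main}

Since $c$ is fixed and $T$ grows, only small weights matter. We assume the
following von Mises condition at zero.

\begin{definition}[Regular distributions]\label{def:regular}
The distribution $F$ is \emph{regular with index} $r\in(0,\infty)$ if its density
$f$ is positive on some interval $(0,\bar w]$ and
\[
\lim_{w\to0^+}\frac{wf(w)}{F(w)}=r .
\]
\end{definition}

The \emph{typical class} of \citet{AKX2026} requires that, on some interval
$(0,\bar w]$, the density be positive and differentiable and satisfy
\[
wf'(w)\ge-f(w)
\qquad\text{and}\qquad
\Bigl|\frac{F(w)}{wf(w)}-\frac1r\Bigr|\le M_Fw^{3/4}
\]
for a constant $M_F$. Every typical distribution is thus regular with the same
$r$, and the theorem below contains their Theorem~1. The inclusion is strict:
the product of two independent uniform variables on $[0,1]$ has
$F(w)=w\log(e/w)$, which is regular with index $1$ but fails the rate condition.

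\begin{theorem}[Central limit theorems]\label{thm:main}
Let $F$ be regular with index $r$, fix $c>0$ and $K\ge0$, and set
\[
n_T=TF(\epsilon_T(c))
\qquad\text{and}\qquad
\sigma^2=\frac{2}{(r+1)(r+2)} .
\]
Then, as $T\to\infty$,
\[
\frac{\Nhat_T(c)-n_T}{\sqrt{n_T}}\xrightarrow{d}N(0,\sigma^2)
\qquad\text{and}\qquad
\frac{N^*_T(c)-n_T}{\sqrt{n_T}}\xrightarrow{d}N(0,\sigma^2).
\]
\end{theorem}

The proof has three steps. Section~\ref{sec:weights} records two elementary
facts about $F$. Section~\ref{sec:regret} shows that
$\E\Nhat_T(c)\ge n_T-\log T-O(1)$. Section~\ref{sec:clt} bounds every feasible
count by an asymptotically normal variable whose mean is exactly $n_T$. From now
on, $F$ is regular with index $r$.

\section{Regular distributions and their properties}\label{sec:weights}

The first lemma is a simple case of Karamata's theorem. It supplies $\sigma^2$
and all other constants that we need.

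\begin{lemma}[Truncated moments]\label{lem:moments}
For $j=1,2$,
\begin{equation}\label{eq:moments}
\lim_{h\to0^+}\frac{\int_0^h w^jf(w)\,dw}{h^jF(h)}=\frac{r}{r+j}.
\end{equation}
Moreover, there are $b\in(0,\bar w]$ and $B>1$ such that, on $(0,b]$,
\begin{equation}\label{eq:shape}
hF(h)\le B\,I(h),\qquad
\frac{I(h)}{h}\ \text{is increasing},\qquad
\frac{I(h)}{h^B}\ \text{is decreasing}.
\end{equation}
\end{lemma}

The second lemma says that the acceptance probability $F(h)$ is a convex function
of $\log I(h)$, and so lies above its tangent lines.

\begin{lemma}[Logarithmic tangent inequality]\label{lem:log}
For all $g,h\in(0,b]$,
\[
F(g)-F(h)\ge\frac{I(h)}{h}\,\log\frac{I(g)}{I(h)} .
\]
\end{lemma}

\subsection*{Choice of constants}

Fix an integer $k_0\ge K$ with $k_0I(b)>c$, and let $C=\max\{k_0,2B\}$. The
function $I$ is continuous and strictly increasing on $[0,b]$. Hence, for
$k\ge k_0$ and $x\in(0,c]$,
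\begin{equation}\label{eq:root}
0<\epsilon_k(x)<b
\qquad\text{and}\qquad
I(\epsilon_k(x))=\frac xk .
\end{equation}
For such $k$, define the \emph{fluid benchmark} $V_k(x)=kF(\epsilon_k(x))$, so
that $V_k(0)=0$ and $V_T(c)=n_T$. The bounds $I(h)\le hF(h)\le B\,I(h)$ and
\eqref{eq:root} give
\begin{equation}\label{eq:V}
\frac{x}{\epsilon_k(x)}\le V_k(x)\le\frac{Bx}{\epsilon_k(x)} .
\end{equation}
Finally, the last property in \eqref{eq:shape} gives
$c/T=I(\epsilon_T(c))\ge I(b)\{\epsilon_T(c)/b\}^B$. Together with \eqref{eq:V},
this shows that
\begin{equation}\label{eq:growth}
\epsilon_T(c)=O(T^{-1/B})
\qquad\text{and}\qquad
1/n_T=O(T^{-1/B}).
\end{equation}

\section{Logarithmic regret of the reoptimized heuristic}\label{sec:regret}

If the capacity is at most twice the consumption function, then \eqref{eq:V}
shows that the benchmark is bounded, so there is little to lose. Otherwise,
Lemma~\ref{lem:log} shows that one step of the heuristic loses at most $1/k$
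against the benchmark. Adding these losses gives the next bound.

\begin{proposition}[Regret bound]\label{prop:regret}
For all $k\ge k_0$ and $x\in[0,c]$,
\[
\vhat_k(x)\ge V_k(x)-C-\log k .
\]
\end{proposition}

\section{Distributional equivalence through the dual bound}\label{sec:clt}

For $T\ge k_0$, price capacity at $1/\epsilon_T(c)$ per unit and take every item
whose reward exceeds its cost. The resulting dual value is
\[
U_T=\frac{c}{\epsilon_T(c)}+\sum_{t=1}^T\Bigl(1-\frac{W_t}{\epsilon_T(c)}\Bigr)_+ .
\]

\begin{proposition}[The dual bound and its limit]\label{prop:dual}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Every feasible selection $S$ satisfies $|S|\le U_T$, and
$\E U_T=n_T$.
\item[\textup{(ii)}] As $T\to\infty$, one has $\Var U_T\sim\sigma^2n_T$ and
$(U_T-n_T)/\sqrt{n_T}\xrightarrow{d}N(0,\sigma^2)$.
\end{enumerate}
\end{proposition}

By part (i), the $L^1$ distance between a feasible count and $U_T$ equals the
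amount by which the mean of that count falls short of $n_T$.
Proposition~\ref{prop:regret} makes this shortfall negligible for both policies,
and part (ii) then gives Theorem~\ref{thm:main}.

\section{Variance asymptotics}\label{sec:var}

\citet{AKX2026} determine the variance of $\Nhat_T(c)$ on the way to their
theorem. We did not need it, but it can be recovered afterwards from a crude
fourth-moment bound. The same argument gives the variance under the optimal
policy.

\begin{proposition}[Variance asymptotics]\label{prop:var}
As $T\to\infty$, one has
$\Var\Nhat_T(c)\sim\Var N_T^*(c)\sim\sigma^2n_T$.
\end{proposition}

\section{Closing remarks}\label{sec:closing}

The normal limit in Theorem~\ref{thm:main} comes from the arriving items: on the
scale $\sqrt{n_T}$, both policies track the same random variable $U_T$. So does
every sequence of feasible selections with mean $n_T-o(\sqrt{n_T})$, online or
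not, including the hindsight optimum. Reoptimization matters only because it
brings the mean within this range. The same reasoning is available in any
allocation problem that has an asymptotically normal dual bound and a policy
whose expected gap to that bound is small compared with the bound's standard
deviation.

\appendix

\section{Proofs of the results in Section~\ref{sec:weights}}\label{apx:weights}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
For $0<h\le\bar w$, the product rule gives
\[
h^jF(h)=\int_0^h\Bigl\{1+\frac{jF(w)}{wf(w)}\Bigr\}\,w^jf(w)\,dw .
\]
The term in braces tends to $(r+j)/r$ as $w\to0^+$, which proves
\eqref{eq:moments}. In particular, $hF(h)/I(h)\to1+1/r$, and therefore
$h^2f(h)/I(h)\to r+1>1$. So we can choose $b$ and $B$ such that, on $(0,b]$,
\[
\frac{hF(h)}{I(h)}\le B
\qquad\text{and}\qquad
\frac1h\le\frac{hf(h)}{I(h)}\le\frac Bh .
\]
The function $\log I$ is locally absolutely continuous on $(0,b]$, with
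derivative $hf(h)/I(h)$ almost everywhere. Integrating the last two inequalities
gives the two monotonicity claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
The left-hand side minus the right-hand side equals
\[
\int_h^g\Bigl\{\frac{I(w)}{w}-\frac{I(h)}{h}\Bigr\}\frac{wf(w)}{I(w)}\,dw .
\]
By \eqref{eq:shape}, the term in braces is nonnegative for $w\ge h$ and
nonpositive for $w\le h$. The oriented integral is thus nonnegative whether
$g\ge h$ or $g<h$.
\end{proof}

\section{Proof of the result in Section~\ref{sec:regret}}\label{apx:regret}

\begin{proof}[Proof of Proposition~\ref{prop:regret}]
We use induction on $k$. Since $\vhat_k\ge0$, the claim holds whenever
$V_k(x)\le C$. This covers $k=k_0$ and $x=0$, and by \eqref{eq:V} it also covers
$x\le2\epsilon_k(x)$.

Suppose then that $k>k_0$ and $h:=\epsilon_k(x)<x/2$, so that $\hhat_k(x)=h$. Let
$Y=W\ind\{W\le h\}$ be the capacity used in the current period, and let
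$g=\epsilon_{k-1}(x-Y)$. By \eqref{eq:root}, we have $g,h\in(0,b)$ and
\[
\E Y=I(h)=\frac xk,\qquad
\E Y^2\le h\,\E Y=\frac{hx}{k},\qquad
\frac{I(g)}{I(h)}=\frac{k}{k-1}\Bigl(1-\frac Yx\Bigr).
\]
Now apply Lemma~\ref{lem:log}, together with $\log\frac{k}{k-1}\ge\frac1k$ and
$\log(1-z)\ge-z-z^2$ for $0\le z\le\frac12$:
\[
\E F(g)-F(h)
\ge\frac{x}{kh}\Bigl\{\frac1k-\frac{\E Y}{x}-\frac{\E Y^2}{x^2}\Bigr\}
\ge\frac{x}{kh}\Bigl\{-\frac{h}{kx}\Bigr\}
=-\frac1{k^2}.
\]
The recursion \eqref{eq:recursion} and the induction hypothesis then give
\begin{align*}
\vhat_k(x)&=F(h)+\E\,\vhat_{k-1}(x-Y)\\
&\ge F(h)+(k-1)\,\E F(g)-C-\log(k-1)\\
&\ge kF(h)-\frac1k-C-\log(k-1)\ \ge\ V_k(x)-C-\log k .\qedhere
\end{align*}
\end{proof}

\section{Proofs of the results in Section~\ref{sec:clt} and of
Theorem~\ref{thm:main}}\label{apx:clt}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Write $\epsilon=\epsilon_T(c)$ and $\xi_t=(1-W_t/\epsilon)_+$.

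(i) Each $t$ satisfies $1\le W_t/\epsilon+\xi_t$. Summing over $t\in S$ gives
$|S|\le c/\epsilon+\sum_{t\in S}\xi_t\le U_T$. By \eqref{eq:root},
\[
\E U_T=\frac c\epsilon+T\Bigl\{F(\epsilon)-\frac{I(\epsilon)}{\epsilon}\Bigr\}
=TF(\epsilon)=n_T .
\]

(ii) By \eqref{eq:growth}, we have $\epsilon\to0$ and $n_T\to\infty$. Expanding
the square and using \eqref{eq:moments},
\[
\frac{\E\xi_1^2}{F(\epsilon)}\longrightarrow1-\frac{2r}{r+1}+\frac{r}{r+2}=\sigma^2,
\qquad\text{while}\qquad
\frac{(\E\xi_1)^2}{F(\epsilon)}\le F(\epsilon)\longrightarrow0 .
\]
Hence $\Var U_T=T\Var\xi_1\sim\sigma^2n_T$. For each $T$, the variables $\xi_t$
are independent and lie in $[0,1]$, and the variance of their sum tends to
infinity. Lindeberg's condition therefore holds, and the Lindeberg--Feller
theorem gives the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_T$ be either $\Nhat_T(c)$ or $N_T^*(c)$. In both cases $N_T$ counts a
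feasible selection and $\E N_T\ge\vhat_T(c)$.
Propositions~\ref{prop:dual}(i) and~\ref{prop:regret} give
\begin{equation}\label{eq:L1}
\E|U_T-N_T|=n_T-\E N_T\le C+\log T ,
\end{equation}
which is $o(\sqrt{n_T})$ by \eqref{eq:growth}. Thus $(U_T-N_T)/\sqrt{n_T}\to0$ in
probability. Proposition~\ref{prop:dual}(ii) and Slutsky's theorem complete the
proof.
\end{proof}

\section{Proof of the result in Section~\ref{sec:var}}\label{apx:var}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Consider either policy, with count $N_T$, value functions $v_k$, and remaining
capacity $X_t$ after period $t$. Let $\cF_t=\sigma(W_1,\dots,W_t)$, let $a_t$
indicate that item $t$ is accepted, and let $p_t=\E[a_t\mid\cF_{t-1}]$. As in
\citet{AKX2026}, the Doob martingale $\sum_{s\le t}a_s+v_{T-t}(X_t)$ of $N_T$ has
differences
\[
d_t=A_t-\E[A_t\mid\cF_{t-1}],
\qquad\text{where}\qquad
A_t=a_t+v_{T-t}(X_t)-v_{T-t}(X_{t-1}).
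\]

We claim that $|A_t|\le La_t$ almost surely, with $L=1+2C+\log T$. Clearly
$A_t=0$ on rejection. For $\pi^*$, monotonicity of the value function and the
Bellman equation give $0\le A_t\le1$. For $\widehat\pi$, put $k=T-t$ and suppose
that a weight $w>0$ is accepted at capacity $x$. If $k<k_0$, the claim follows
from $0\le\vhat_k\le C$. If $k\ge k_0$, then
$w\le\epsilon_{k+1}(x)\le h:=\epsilon_k(x)$, and
\[
0\le V_k(x)-V_k(x-w)\le C .
\]
Indeed, this follows from \eqref{eq:V} when $x\le2h$. When $x>2h$,
Lemma~\ref{lem:log} bounds the difference by $-(x/h)\log(1-w/x)\le2w/h\le2$.
Moreover, $0\le V_k-\vhat_k\le C+\log T$ on $[0,c]$, by
Proposition~\ref{prop:regret} and by the proof of Proposition~\ref{prop:dual}(i)
with $k$ periods and any capacity in $(0,c]$. The claim follows.

Consequently, $d_t^2\le2L^2(a_t+p_t)$. Burkholder's inequality \citep{B1973}
states that $\|\sum_td_t\|_4^2\le\kappa\|\sum_td_t^2\|_2$ for all martingale
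differences, with a universal constant $\kappa$. Hence
\[
\|N_T-\E N_T\|_4^2
\le2\kappa L^2\Bigl\{2\|N_T\|_2+\Bigl\|\sum_{t=1}^T(a_t-p_t)\Bigr\|_2\Bigr\}
=O(L^2n_T).
\]
Here we used $\|N_T\|_2\le\|U_T\|_2=O(n_T)$ and, by orthogonality,
$\|\sum_t(a_t-p_t)\|_2^2\le\E N_T\le n_T$. The centered summands of $U_T$ are
independent and bounded by $1$ in absolute value, so
$\E(U_T-n_T)^4\le3(\Var U_T)^2+\Var U_T=O(n_T^2)$.

These bounds and \eqref{eq:L1} show that $D_T=U_T-N_T\ge0$ satisfies
$\E D_T\le L$ and $\|D_T\|_4=O(L\sqrt{n_T})$. By H\"older's inequality and
\eqref{eq:growth},
\[
\E D_T^2\le(\E D_T)^{2/3}(\E D_T^4)^{1/3}=O(L^2n_T^{2/3})=o(n_T).
\]
The standard deviations of $N_T$ and $U_T$ differ by at most $\|D_T\|_2$, so
Proposition~\ref{prop:dual}(ii) gives $\Var N_T\sim\sigma^2n_T$.
\end{proof}

\end{document}
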